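\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\LOT}{\mathsf{LOT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Unavoidable Patterns in Random Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which configurations must occur in an order type drawn uniformly from all order types of $n$ points in general position in the plane. There are two main results.
\begin{enumerate}[label=(\alph*)]
\item A \emph{staircase} is the order type of the points $(i,N^{\pi(i)})$, where $\pi$ is a permutation and $N$ is large. The proportion of $n$-point order types that avoid a given staircase is at most $(n!)^{-1+o(1)}$. This is the rate of the Marcus--Tardos theorem for permutations, and no better exponent holds for all staircases. Moreover, staircases are exactly the patterns that occur in every subset of linear size of all but a proportion $n^{-\Omega(n)}$ of the order types.
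\item For all $n$ outside a set of density zero, almost every order type contains an empty convex $k$-gon, for any fixed $k$. For the same $n$ and any fixed pattern, almost every order type either contains that pattern or requires coordinates of size $\exp(n^{\Omega(1)})$.
\end{enumerate}
These results answer in part a question of Goaoc and Welzl. For (a) we prove a dichotomy for hereditary classes of planar point sets: the largest number of parts into which $m$ lines can split a member of the class is either quadratic or almost linear in $m$. Accordingly, the worst-case crossing number of an optimal spanning tree is either of order $\sqrt n$ or polylogarithmic.

\paragraph{keywords} order type; excluded pattern; Marcus--Tardos theorem; stretched grid; Davenport--Schinzel sequence; empty convex polygon; spanning tree with low crossing number.
\end{abstract}

\section{Introduction}

Many algorithms and many theorems about planar point sets see their input only through one predicate, the \emph{orientation} $\chi(p,q,r)$. It equals $+1$ when the triangle $pqr$ is counterclockwise, $-1$ when it is clockwise and $0$ when it is flat. The \emph{labeled order type} of a sequence $(p_1,\ldots,p_n)$ is the map $(i,j,k)\mapsto\chi(p_i,p_j,p_k)$, and an \emph{order type} is a labeled order type up to relabeling. For such an algorithm, the order types are the distinct inputs, and one would like to know what a typical one looks like.

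Very little is known about this. Realization spaces of order types can be arbitrarily complicated~\cite{Mnev}, and no efficient method is known to draw an order type uniformly. Random point sets are not a reliable guide: Goaoc and Welzl~\cite{GW} showed that a uniform order type has $4+o(1)$ extreme points on average, and deduced that the standard models of random point sets concentrate on a negligible part of all order types.

\bigskip

An order type \emph{contains} the order type $\tau$ if some subset of its points has order type $\tau$, and \emph{avoids} $\tau$ otherwise. Goaoc and Welzl asked whether every fixed $\tau$ is contained in almost all order types \cite[Question~1.9]{GW}. Their model was the theorem of Marcus and Tardos~\cite{MT}, by which a fixed pattern is avoided by a proportion at most $C^n/n!$ of the permutations of length $n$. They recorded a positive answer for two patterns of each size: the convex polygon, by the Erd\H{o}s--Szekeres theorem~\cite{ES}, and the triangle enclosing a convex chain over one edge, which they showed to be avoided by a proportion $O(1/n)$ of the order types.

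We prove an analogue of the Marcus--Tardos theorem for $k^{k-o(k)}$ patterns of each size $k$, and show that a robust form of it holds for these patterns and no others. For the remaining patterns we do not settle the question. We show that it can fail only along a set of sizes of density zero, or because of order types that need exponentially large coordinates.

\subsection{Main results}

Throughout, point sets are finite and have no three collinear points, and order types are those of such sets. All proportions may be taken among labeled or among unlabeled order types.

For a permutation $\pi$ of $[k]=\{1,\ldots,k\}$, the \emph{staircase} $S(\pi)$ is the order type of the points $p_i=(i,N^{\pi(i)})$, where $N>2k$. It is described by the rule
\begin{equation}\label{eq:stair}
\text{for } i<j<l,\qquad \chi(p_i,p_j,p_l)=-1 \iff \pi(j)>\max\{\pi(i),\pi(l)\}.
\end{equation}
The identity gives the convex $k$-gon, and $\pi=(2,3,\ldots,k,1)$ gives the triangle with a convex chain over an edge. There are at least $(k-2)!/k^2$ staircases of size $k$.\footnote{If $\pi(1)=k$ and $\pi(k)=1$, then by \eqref{eq:stair} the triples through $p_1$ reveal the horizontal order of the other points, and the triples through $p_k$ then reveal their vertical order. So $\pi$ is determined by $S(\pi)$ and two marked points.}

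\begin{theorem}\label{t:MT}
For every staircase $\tau$, the proportion of order types of size $n$ that avoid $\tau$ is at most $(\log n)^{O(n)}/n!$. Conversely, for every $\eps>0$ there is a staircase for which this proportion is at least $(n!)^{-1-\eps}$ for all large $n$.
\end{theorem}

The upper bound is the case $s=n$ of the following characterization of staircases.

\begin{theorem}\label{t:char}
There is a constant $C$ such that the following holds for every order type $\tau$ and all large $n$. Let $\rho_\tau(n,s)$ be the proportion of order types of size $n$ that have a subset of $s$ points avoiding $\tau$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau$ is a staircase, then $\rho_\tau(n,s)\le (C\log^6 n)^n\,n^{-s}$ for all $s\le n$.
\item If $\tau$ is not a staircase, then $\rho_\tau(n,s)\ge (C\log^4 n)^{-n}$ for all $s\le n-4n/\log n$.
\end{enumerate}
\end{theorem}

\noindent
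Thus, for fixed $0<\gamma<1$, the proportion $\rho_\tau(n,\lfloor\gamma n\rfloor)$ is at most $n^{-\gamma n+o(n)}$ for staircases and is $n^{-o(n)}$ for all other patterns. Part~(i) also shows that in all but a proportion $2^{-n}$ of the order types, \emph{every} subset of at least $7n\log\log n/\log n$ points contains a given staircase.

\bigskip

Our other two results hold for most values of $n$. Let $t_n$ be the number of labeled order types of size $n$. We call $n$ \emph{regular} if
\begin{equation}\label{eq:regular}
t_{n+s}\le (n^4\log n)^s\,t_n\qquad\text{for all } 1\le s\le n .
\end{equation}
The regular integers have natural density~$1$ (Lemma~\ref{l:regular}).

\begin{theorem}\label{t:all}
For every order type $\tau$ there is $c>0$ such that for all large regular $n$, at most a proportion $2^{-\sqrt n}$ of the order types of size $n$ both avoid $\tau$ and have a realization with integer coordinates of absolute value at most $2^{n^c}$.
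\end{theorem}

\noindent
It is open whether most order types can be realized on an integer grid of polynomial size~\cite{Caraballo,GW}. By Theorem~\ref{t:all}, a positive answer would settle the question of Goaoc and Welzl for every pattern, along the regular integers.

A \emph{$k$-hole} of a point set is a subset of $k$ points in convex position whose convex hull contains no other point of the set. Horton~\cite{Horton} constructed arbitrarily large sets without a $7$-hole. Such sets are exceptional, with no assumption on coordinates.

\begin{theorem}\label{t:holes}
For every $k\ge3$ and all large regular $n$, the proportion of order types of size $n$ without a $k$-hole is at most $2^{-n/\log^{k+1}n}$.
\end{theorem}

\subsection{Approach, terminology and further results}

For Theorem~\ref{t:char}(i) we describe an order type in two stages. We first locate each point among the roughly $n^2$ regions cut out by roughly $n$ suitable lines. This determines all but about $n^2$ orientations, and those can be completed in only about $n^{2n}$ ways. In total we recover the known number $n^{4n+o(n)}$ of labeled order types. A subset that avoids a staircase, however, occupies only about $n$ of the regions, so each of its points saves a factor of $n$.

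For Theorems~\ref{t:all} and~\ref{t:holes} we add points to the order types that lack the desired structure. The added points can be partly recognized afterwards, because their removal destroys that structure. If many order types lacked it, we would obtain more order types than \eqref{eq:regular} allows.

\subsubsection{Setting and terminology}

We write $\LOT_n$ for the set of labeled order types on $[n]$, so that $t_n=|\LOT_n|$. Every order type of size $n$ has between $(n-1)!$ and $n!$ labelings \cite[Corollary~6.2]{GW}. Labeled and unlabeled proportions therefore differ by a factor of at most $n$. All our estimates absorb this factor, so we work with labeled order types.

A class of order types is \emph{hereditary} if it is closed under taking subsets, and its \emph{members} are the point sets whose order type it contains. Lines that avoid a point set \emph{split} it into parts, one for each cell of their arrangement that it meets. The \emph{crossing number} of a spanning tree is the largest number of its edges crossed by a line that avoids its vertices. We write $\alpha$ for the inverse Ackermann function. Logarithms are to base~$2$.

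\subsubsection{Further results}

The geometric fact behind Theorem~\ref{t:char}(i) is a gap between one-dimensional and two-dimensional behavior.

\begin{theorem}\label{t:gap}
Let $\mathcal C$ be a hereditary class of order types.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal C$ misses a staircase, there is a function $\beta(m)=2^{O(\alpha(m)^{O(1)})}$ such that any $m$ lines split any member of $\mathcal C$ into at most $m\beta(m)$ parts. Moreover, every $n$-point member has a spanning tree with crossing number $O(\beta(n)\log^2n)$.
\item Otherwise, for every $m\ge2$, some member with $m^2$ points is split into singletons by $2(m-1)$ lines, and all its spanning trees have crossing number at least $m/2$.
\end{enumerate}
\end{theorem}

\noindent
Every $n$-point set has a spanning tree with crossing number $O(\sqrt n)$~\cite{CW}. So this bound is tight in a hereditary class exactly when the class contains all staircases.

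\subsection{Related work}

\subsubsection{Counting order types}

Goodman and Pollack~\cite{GP} and Alon~\cite{Alon} showed that for some constants $c_0,C_0>0$,
\begin{equation}\label{eq:count}
c_0^n\,n^{4n}\le t_n\le C_0^n\,n^{4n}.
\end{equation}
Some order types need doubly exponential coordinates~\cite{GPS}, but $n^{4n-o(n)}$ labeled ones fit on a grid of polynomial size~\cite{Scheucher}.

Allamigeon, Chen, Gaubert and Goaoc~\cite{ACGG} recently proved that there are at least $n^{4n}(\log n)^{-O(n)}$ labeled \emph{tropical} order types, and they report that some order types on nine points are not tropical. It already follows from their work that the bound of Theorem~\ref{t:MT} cannot hold for every pattern. Theorem~\ref{t:char} locates the boundary for the robust form of that bound. Its part~(ii) uses the method of \cite{Caraballo,Sauermann,Scheucher,ACGG}, in which most points are placed in the cells determined by a small frame.

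\subsubsection{Forbidden patterns}

Point sets avoiding an order type have been studied in connection with the Erd\H{o}s--Szekeres theorem~\cite{KS,KT}. Han, Kohayakawa, Sales and Stagni~\cite{HKSS} considered patterns in grids and in random point sets, and large holes in random point sets were found in~\cite{BGS}. These works do not concern the uniform distribution on order types. Staircases are the order types of those subsets of the planar \emph{stretched grid} of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN} that use each row and column at most once.

\subsubsection{Methods}

Our use of generalized Davenport--Schinzel sequences has a precedent in the almost exponential bound of Alon and Friedgut~\cite{AF} for pattern-avoiding permutations. Proposition~\ref{p:regularity} is a regularity lemma for the orientation predicate. Such lemmas are known for all semialgebraic relations~\cite{FPS}, also with an optimal number of parts~\cite{TY}. We treat one variable at a time, as in~\cite{FPS}. We give a separate proof because we need a partition into $O(m^2)$ parts that is described by only $O(m)$ real parameters. The insertion arguments are in the spirit of Kesten's pattern theorem~\cite{Kesten} and its analogue for planar graphs~\cite{MSW}.

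\subsection{Open problems}

The question of Goaoc and Welzl remains open in general. One of the two gaps left by Theorem~\ref{t:all} is the restriction on $n$.

\begin{question}
Is $t_{n+1}=O(n^4)\cdot t_n$ for all $n$?
\end{question}

\noindent
A positive answer would make every large integer regular. We return to the other gap in Section~\ref{s:outlook}. We also do not know whether the factor $(\log n)^{O(n)}$ in Theorem~\ref{t:MT} can be replaced by~$C^n$.

\subsection{Paper organization}

After the background in Section~\ref{s:background}, the paper has two independent parts.
\begin{itemize}
\item Sections~\ref{s:structure} to~\ref{s:lower} deal with staircases. Section~\ref{s:structure} proves Theorem~\ref{t:gap}. Section~\ref{s:encoding} proves the upper bounds of Theorems~\ref{t:MT} and~\ref{t:char}, and Section~\ref{s:lower} proves their lower bounds.
\item Sections~\ref{s:holes} and~\ref{s:all} deal with regular sizes, and prove Theorems~\ref{t:holes} and~\ref{t:all}.
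\end{itemize}

\section{Background}\label{s:background}

\subsection{Sign vectors, sequences and Ramsey theory}

We use the following three results.

\begin{description}
\item[Warren's bound] (\cite{Warren}; \cite[Theorem~6.2.1]{Matousek}). For $M\ge v\ge2$, any $M$ real polynomials of degree at most $d$ in $v$ variables take at most $(50dM/v)^v$ sign vectors in $\{-1,0,1\}^M$.

\item[Klazar's bound] (\cite{Klazar}; see also~\cite{Nivasch}). A sequence is \emph{$r$-sparse} if equal terms are at least $r$ positions apart. An \emph{$(r,s)$-formation} is a concatenation of $s$ permutations of the same $r$ symbols. For fixed $r$ and $s\ge4$, an $r$-sparse sequence on $m$ symbols with no $(r,s)$-formation as a subsequence has length at most $m\cdot2^{O(\alpha(m)^{s-3})}$.

\item[Product Ramsey theorem] (\cite[Section~5.1]{GRS}). For all $k$ and $r$ there is $K$ with the following property. Whenever the pairs $(I,J)$ of $3$-subsets of $[K]$ are colored with $r$ colors, there are $k$-subsets $X,Y\subseteq[K]$ such that all pairs with $I\subseteq X$ and $J\subseteq Y$ have the same color.
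\end{description}

\subsection{Arrangements and trapezoids}

The \emph{zone theorem} states that in an arrangement of $m$ lines, the cells met by a line have $O(m)$ vertices in total \cite[Section~6.4]{Matousek}. The \emph{$\eps$-net theorem}~\cite{HW} implies that every finite multiset $\M$ of lines has, for each $m\ge2$, a subset of at most $m$ lines with the following property: a segment, open triangle or open convex quadrilateral that meets no line of the subset meets at most a fraction $O(\log m/m)$ of $\M$. We call such a subset a \emph{net}.

Let $\Box=[0,1]^2$, and let $L$ be a finite set of non-vertical lines that includes $y=0$ and $y=1$. These lines cut $\Box$ into convex cells. From every vertex of every cell, draw a maximal vertical segment inside that cell, called a \emph{wall}. The resulting closed pieces are the \emph{trapezoids} of $L$; each has at most four vertices. For a point interior to a trapezoid, its \emph{floor} and \emph{ceiling} are the lines of $L$ immediately below and above it. Its cell, floor and ceiling determine its trapezoid.

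Let $P$ be a point set in the interior of $\Box$. A \emph{chart of size $m$} for $P$ is a triple $(L_1,L_2,L_3)$ of such sets, each with at most $m$ lines, such that every $p\in P$ is interior to a trapezoid $\Delta_j(p)$ of $L_j$ for $j=1,2,3$. An \emph{address} is a triple of trapezoids, one of each $L_j$, with a common interior point. The address of $p$ is $(\Delta_1(p),\Delta_2(p),\Delta_3(p))$.

\subsection{Adding points to a realization}\label{s:candidates}

Consider the arrangement of the lines spanned by a point set $P$. In a generic direction, each vertex of the arrangement is the unique lowest point of the closure of some cell. So for any set of vertices we can choose one point arbitrarily close to each of them, in such a way that the chosen points lie in distinct cells and are in general position together with $P$. We call these points \emph{candidates}. When some candidates are added to $P$ and labeled, the resulting labeled order type determines which candidate carries which label, since it determines the cell of each new point.

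We call $P$ \emph{generic} if no two of the lines it spans are parallel and no three meet outside $P$. Every realization can be made generic by an arbitrarily small perturbation. For generic $P$, any two disjoint pairs of points determine their own vertex, so there are $3\binom n4$ vertices outside $P$. Hence
\begin{equation}\label{eq:step}
t_{n+1}\ge 3\tbinom n4\,t_n .
\end{equation}

\section{Point sets that avoid a staircase}\label{s:structure}

\subsection{Grids contain staircases}

A \emph{$K$-grid} is a family of points $p_{(i,j)}$, $(i,j)\in[K]^2$, in general position such that
\begin{itemize}
\item $p_{(i,j)}$ has smaller abscissa than $p_{(i',j')}$ whenever $i<i'$, and
\item for each $h<K$, some non-vertical line passes above all $p_{(i,j)}$ with $j\le h$ and below all the others.
\end{itemize}

\begin{lemma}\label{l:grid}
For every $k\ge3$ there is $K$ such that every $K$-grid contains every staircase of size $k$.
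\end{lemma}

\begin{proof}
We only consider triples $u,v,w\in[K]^2$ with distinct first coordinates and distinct second coordinates. List such a triple from left to right. It is \emph{increasing}, \emph{decreasing} or \emph{non-monotone}, according to its second coordinates.

If $v$ has the largest second coordinate, then some line passes below $p_v$ and above $p_u$ and $p_w$. So $p_v$ lies above the segment $p_up_w$, and $\chi(p_u,p_v,p_w)=-1$. In the same way, the orientation is $+1$ if $v$ has the smallest second coordinate. Viewing the indices as points of the plane, we get
\begin{equation}\label{eq:nonmono}
\chi(p_u,p_v,p_w)=\chi(u,v,w)\qquad\text{for all non-monotone triples.}
\end{equation}

By the product Ramsey theorem we can pass to a $k$-grid in which, from left to right, all increasing triples have the same orientation $a$ and all decreasing triples have the same orientation~$b$.

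Now reindex the points by the quarter turn $R(i,j)=(k+1-j,i)$, setting $p'_u=p_{R(u)}$. This preserves \eqref{eq:nonmono}. The map $R$ takes an increasing triple to a decreasing one listed in reverse order, and a decreasing triple to an increasing one listed in the same order. So $(a,b)$ is replaced by $(-b,a)$. After at most three such steps we have $(a,b)=(+1,+1)$. Then, for every permutation $\pi$, the points with indices $(i,\pi(i))$ satisfy \eqref{eq:stair}.
\end{proof}

\subsection{Many addresses force a grid}

\begin{proposition}\label{p:few}
For every staircase $\tau$ there is a nondecreasing function $\beta(m)=2^{O(\alpha(m)^{O(1)})}$ with the following property. If $Q$ avoids $\tau$, then in any chart of size $m$ for $Q$, the points of $Q$ have at most $m\beta(m)$ distinct addresses.
\end{proposition}

\begin{proof}
Choose $K\ge2$ such that every $K$-grid contains $\tau$. Choose $R$ such that every coloring of the pairs of an $R$-set with $2K$ colors has a monochromatic $K$-subset. Put $r=9R$ and $w=(r^22^r)^3+1$.

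Keep one point of $Q$ for each address that occurs. After a small perturbation, these points have distinct abscissae. From left to right, cut them into \emph{blocks} of $w$ consecutive points, discarding fewer than $w$ points at the end. Fix a linear order on each $L_j$. We say that a block \emph{offers}
\begin{itemize}
\item the symbol $(j,\mathrm{floor},\ell)$ if $\ell$ is the floor in $L_j$ of one of its points;
\item the symbol $(j,\mathrm{ceiling},\ell)$ if $\ell$ is the ceiling in $L_j$ of one of its points;
\item the symbol $(j,\mathrm{separator},\ell)$ if, for some two of its points, $\ell$ is the first line of $L_j$ that separates them.
\end{itemize}
There are at most $9m$ symbols.

Every block offers at least $r$ symbols. Indeed, two of its points in different cells of $L_j$ are separated by an offered separator. With fewer than $r$ offered symbols, its points would have, for each $j$, at most $r$ floors, $r$ ceilings and $2^r$ cells. They would then have fewer than $w$ addresses.

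For each block in turn, select a symbol that it offers and that differs from the previous $r-1$ selections. This gives an $r$-sparse sequence. We show that it contains no $(r,2K)$-formation; the proposition then follows from Klazar's bound.

\medskip

Suppose that it contains one. Then vertical lines cut the plane into $2K$ slabs such that every slab contains, for each of the $r$ symbols of the formation, a whole block offering that symbol. We may assume that these vertical lines avoid all crossings of lines of the chart. Among the $r$ symbols, some $R$ agree in their first two components. Color each pair of the corresponding $R$ lines by the slab in which they cross, and color parallel pairs arbitrarily. We obtain $K$ lines all of whose crossings lie in one slab.

On one side of that slab there are $K$ consecutive slabs. Over their union the $K$ lines are disjoint; call them $\ell_1,\ldots,\ell_K$ from bottom to top. They cut each of these slabs into $K+1$ strips, which we number $0,\ldots,K$ from bottom to top. Fix one of these slabs.
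\begin{itemize}
\item If the symbols are floors, then each $\ell_h$ is the floor of a point of the slab, and that point lies in strip $h$. So strips $1,\ldots,K$ contain points of $Q$.
\item If the symbols are ceilings, then in the same way strips $0,\ldots,K-1$ contain points of $Q$.
\item If the symbols are separators, insert the $K$ lines in the fixed order of $L_j$. Each of them separates two points of the slab that no earlier line separates. So they split these points into at least $K+1$ parts, and all strips contain points of $Q$.
\end{itemize}
In each case the same $K$ consecutive strips contain points of $Q$ in all $K$ slabs. Hence $Q$ contains a $K$-grid, and therefore $\tau$, a contradiction.
\end{proof}

\subsection{Cells and spanning trees}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
(i) All members avoid the missing staircase. Given a member and $m$ lines, apply an orientation preserving affine map that puts the points inside $\Box$ and leaves no line vertical. Add the lines $y=0$ and $y=1$, perturb the points, and apply Proposition~\ref{p:few} with $L_1=L_2=L_3$. After adjusting $\beta$, this gives the first claim.

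For the second claim we use the reweighting argument of~\cite{CW}. Start with a multiset $\M$ of at most $n^2$ lines, one for each way of splitting the $n$ points by a line. Suppose that $j\ge2$ points remain, and let $m$ be the largest integer with $m\beta(n)<j$. If $m\ge2$, some two remaining points are not separated by a net of $m$ lines. The segment between them is crossed by at most a fraction $O(\beta(n)\log n/j)$ of $\M$. If $m<2$, any two remaining points satisfy this bound. Add the segment to the tree, double the multiplicity of each line crossing it, and discard one of its endpoints. At the end,
\[
|\M|\le n^2\prod_{j=2}^n\bigl(1+O(\beta(n)\log n/j)\bigr)=2^{O(\beta(n)\log^2n)} .
\]
A line that crosses $\kappa$ edges of the tree has multiplicity $2^\kappa$, so $\kappa=O(\beta(n)\log^2n)$.

(ii) Define $\pi(am+b+1)=bm+a+1$ for $0\le a,b<m$. The points $(i,N^{\pi(i)})$ are split into singletons by $m-1$ vertical and $m-1$ horizontal lines. Each of the $m^2-1$ edges of a spanning tree crosses one of these lines, so some line crosses at least $(m+1)/2$ edges.
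\end{proof}

\section{Encoding order types by charts}\label{s:encoding}

\subsection{Charts that determine most orientations}

A triple of convex sets is \emph{homogeneous} if $\chi$ is constant and nonzero on their product. Given a chart for $P$, an ordered triple $(p,q,r)$ of distinct points of $P$ is \emph{settled} if $(\Delta_3(p),\Delta_2(q),\Delta_1(r))$ is homogeneous.

\begin{proposition}\label{p:regularity}
For every $m\ge4$, every set $P$ of $n$ points in the interior of $\Box$ has a chart of size $m$ in which all but $O(n^3\log m/m)$ triples are settled.
\end{proposition}

We construct the three sets of lines one after the other, using the following form of the $\eps$-net theorem.

\begin{lemma}\label{l:net}
For $m\ge4$ there is $\eps=O(\log m/m)$ with the following property. For every point set $P$ in the interior of $\Box$ and every finite multiset $\M$ of lines, there is a set $L$ of at most $m$ lines such that each $p\in P$ is interior to a trapezoid $\Delta(p)$ of $L$, and at most $\eps|\M|$ lines of $\M$ meet $\Delta(p)$ without passing through $p$.
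\end{lemma}

\begin{proof}
Give each $\ell\in\M$ two companion lines, one on either side of it within $\Box$. Take them so close to $\ell$ that every point of $P\setminus\ell$ is strictly separated from $\ell\cap\Box$ by one of them. Choose the companions generically. Then they are non-vertical and avoid $P$, and no crossing among them and the lines $y=0$, $y=1$ has the abscissa of a point of $P$.

Let $L$ consist of the lines $y=0$, $y=1$ and a net of at most $m-2$ companions. If $\ell$ meets $\Delta(p)$ and avoids $p$, then one of its companions meets the interior of $\Delta(p)$. This interior meets no line of the net, so it meets at most a fraction $O(\log m/m)$ of the companions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:regularity}]
We apply Lemma~\ref{l:net} three times, discarding some triples each time. For a triple $(p,q,r)$ write $\sigma=\chi(p,q,r)\neq0$.

First, let $\M$ consist of the lines $pq$, one for each ordered pair, and let $L_1$ be the resulting set. Discard $(p,q,r)$ if the line $pq$ meets $\Delta_1(r)$. This discards at most $\eps n^3$ triples. For the others, $\chi(p,q,v)=\sigma$ for all $v\in\Delta_1(r)$.

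Second, let $\M$ contain the line $pv$ for each pair $(p,r)$ and each vertex $v\ne p$ of $\Delta_1(r)$, and let $L_2$ be the resulting set. For a remaining triple $(p,q,r)$, the lines associated with $(p,r)$ avoid $q$. Discard the triple if one of them meets $\Delta_2(q)$. This discards at most $4\eps n^3$ triples. For the others, $\chi(p,u,v)=\sigma$ for all $u\in\Delta_2(q)$ and all vertices $v$ of $\Delta_1(r)$.

Third, let $\M$ contain the line $uv$ for each pair $(q,r)$, each vertex $u$ of $\Delta_2(q)$ and each vertex $v\neq u$ of $\Delta_1(r)$, and let $L_3$ be the resulting set. For a remaining triple, the lines associated with $(q,r)$ avoid $p$. Discard the triple if one of them meets $\Delta_3(p)$. This discards at most $16\eps n^3$ triples.

For every triple that is left, $\chi(w,u,v)=\sigma$ for all vertices $w,u,v$ of $\Delta_3(p),\Delta_2(q),\Delta_1(r)$, respectively. The orientation determinant is affine in each argument, so the triple is settled.
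\end{proof}

\subsection{Counting addresses and charts}

Each $L_j$ has $O(m^2)$ trapezoids. It is essential that superimposing the three decompositions does not increase this order of magnitude.

\begin{lemma}\label{l:addresses}
A chart of size $m$ has $O(m^2)$ addresses.
\end{lemma}

\begin{proof}
Draw the boundary of $\Box$ and, inside it, the lines and walls of all three decompositions. The addresses correspond to bounded faces of this plane graph, so it suffices to count its vertices. There are $O(m^2)$ crossings of lines and $O(m^2)$ endpoints of walls, and walls do not cross each other. The number of walls of $L_j$ crossed by a given line is at most the total number of vertices of the cells of $L_j$ that it meets. This is $O(m)$ by the zone theorem, so there are $O(m^2)$ crossings between lines and walls.
\end{proof}

Number the lines of each $L_j$ from $1$ to $m$, with repetitions if necessary. A trapezoid can be named by at most six indices: its floor, its ceiling and, for each of its two extreme abscissae other than $0$ and $1$, two lines that cross there. We give each trapezoid its lexicographically first name. The \emph{diagram} of a chart records the names of its trapezoids, which triples of them are addresses, and which triples are homogeneous and with what sign.

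\begin{lemma}\label{l:diagrams}
The charts of size $m$ have $m^{O(m)}$ distinct diagrams.
\end{lemma}

\begin{proof}
Every entry of the diagram is a Boolean combination of first-order conditions of bounded length, each involving the coefficients of a bounded number of lines. By quantifier elimination, the diagram is determined by the signs of a fixed list of $m^{O(1)}$ polynomials of bounded degree in the $6m$ coefficients. Warren's bound gives the claim.
\end{proof}

\subsection{Counting order types}

\begin{proof}[Proof of Theorem~\ref{t:char}(i)]
Let $m=\lfloor n/\log^2n\rfloor$. Consider $\omega\in\LOT_n$ with a set $Q\subseteq[n]$ of $s$ points that avoids $\tau$. Realize $\omega$ in the interior of $\Box$ and take a chart from Proposition~\ref{p:regularity}. We describe $\omega$ by the following data. In the estimates, $n$ is large and we use $\beta(m)=o(\log m)$.
\begin{enumerate}
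\item The set $Q$. There are at most $2^n$ choices.
\item The diagram of the chart. By Lemma~\ref{l:diagrams} there are $m^{O(m)}=2^{o(n)}$ choices.
\item The set of addresses of the points of $Q$. By Proposition~\ref{p:few} and Lemma~\ref{l:addresses}, it consists of at most $m\beta(m)$ out of $O(m^2)$ addresses. There are $m^{O(m\beta(m))}=2^{o(n)}$ choices.
\item The address of each point. There are at most $m\beta(m)\le n$ choices for a point of $Q$, and $O(m^2)\le n^2$ choices for any other point. This gives at most $n^{2n-s}$ choices.
\item The orientations of the unsettled triples. The previous data determine which triples are settled, as well as their orientations. There remain $O(n^2\log^3n)$ triples, whose orientations are the signs of quadratic polynomials in $2n$ variables. By Warren's bound there are at most $(C_1n\log^3n)^{2n}$ choices, with $C_1$ an absolute constant.
\end{enumerate}
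These data determine $\omega$. So there are at most $(3C_1^2\log^6n)^n\,n^{4n-s}$ such labeled order types, and we conclude by \eqref{eq:count}.
\end{proof}

Taking $s=n$ gives the upper bound of Theorem~\ref{t:MT}.

\section{Lower bound constructions}\label{s:lower}

\subsection{Many order types are almost staircases}

For $x_1<x_2<x_3$, the orientation of the points $(x_i,y_i)$ is the sign of
\[
(x_3-x_2)\,y_1-(x_3-x_1)\,y_2+(x_2-x_1)\,y_3 .
\]
If the $x_i$ lie in $[M]$ and the $y_i$ are distinct powers of some $N>2M$, then the term with the largest $y_i$ dominates. This proves \eqref{eq:stair}. It also shows that a subset of
\[
G=\{(a,N^b) : a,b\in[M]\}
\]
is a staircase whenever it uses each row and each column at most once.

\begin{proof}[Proof of Theorem~\ref{t:char}(ii)]
Let $m=\lfloor n/\log n\rfloor$, $M=m^2$ and $N=5M$. We construct a frame of $4m$ points whose lines separate any two rows and any two columns of $G$. For $0\le i,j<m$ and a large $R$, put
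\[
u_i=(2i+1,-R),\qquad u'_j=(2mj,R),\qquad v_i=(-MN^i,0),\qquad v'_j=(R,\,2N^{mj}R/M).
\]
As $R\to\infty$, the line $u_iu'_j$ tends to the line $x=i+mj+\frac12$. The line $v_iv'_j$ tends to the line $y=2N^{mj}(N^i+x/M)$, whose height over $1\le x\le M$ lies strictly between $N^{i+mj}$ and $N^{i+mj+1}$. Since $i+mj$ takes all values from $0$ to $M-1$, the frame has the required property for large $R$.

Fix the labels of the frame, and place the other $s_0=n-4m$ labeled points in $G$, in distinct rows and columns. For large $n$ there are at least
\[
(M/2)^{2s_0}\ \ge\ (m^4/4)^n\,n^{-16m}\ \ge\ 2^{-O(n)}\,n^{4n}/(\log n)^{4n}
\]
placements. For any two of them, some labeled point lies strictly on opposite sides of a line spanned by the frame. After a small perturbation to general position, they therefore give distinct labeled order types.

Each of these has $s_0$ points forming a staircase. Subsets of staircases are staircases, so these points avoid $\tau$. We conclude by \eqref{eq:count}.
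\end{proof}

\subsection{The exponent is optimal}

\begin{proof}[Proof of the lower bound of Theorem~\ref{t:MT}]
Fix $K$ with $6/(K+2)<\eps$, and write $n=(K+2)b+e$ with $0\le e\le K+1$. Take points $z_1,\ldots,z_b$ on a circle. Around them take disjoint open discs $D_1,\ldots,D_b$, so small that points chosen in distinct discs are always in convex position.

Add a point $z'_i\in D_i$ for each $i$, and $e$ further points in $D_1$, keeping general position. Choose $z'_i$ so close to $z_i$ that for all distinct $j,l\ne i$, the lines $z_iz_j$ and $z'_iz_l$ cross inside $D_i$. Such a crossing differs from $z_i$ and $z'_i$, so it determines $j$ and $l$. By Section~\ref{s:candidates} we obtain $(b-1)(b-2)$ candidates in each disc. Selecting $K$ candidates in each disc, and labeling them in all ways, gives
\[
(Kb)!\,\binom{(b-1)(b-2)}{K}^{b}=n^{3Kn/(K+2)}\,2^{-O(n)}
\]
distinct labeled order types. By \eqref{eq:count}, this is a proportion at least $(n!)^{-1-\eps}$ for large $n$.

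Each disc contains at most $2K+3$ points. So any $h^2$ points of such a configuration include at least $h^2/(2K+3)$ points in convex position. Now let $\pi$ be a permutation of $[h^2]$ with no monotone subsequence of length more than $h$. A convex polygon is a union of four chains that are monotone in both coordinates, so $S(\pi)$ has no more than $4h$ points in convex position. For $h>4(2K+3)$, all the order types we constructed avoid $S(\pi)$.
\end{proof}

\section{Regular sizes and empty polygons}\label{s:holes}

\subsection{Most sizes are regular}

\begin{lemma}\label{l:regular}
The interval $[N,2N]$ contains $O(N/\log\log N)$ integers that are not regular.
\end{lemma}

\begin{proof}
For $i\ge4$ put $\delta_i=\log\bigl(t_{i+1}/(3\binom i4t_i)\bigr)$. We have $\delta_i\ge0$ by \eqref{eq:step}, and $\sum_{i=4}^{4N}\delta_i=O(N)$ by \eqref{eq:count} and Stirling's formula.

Suppose that $n\in[N,2N]$ violates \eqref{eq:regular} for some $s\le n$. Since $3\binom i4\le2n^4$ for $i<2n$, the average of $\delta_i$ over the interval $[n,n+s)$ exceeds $\log\log N-1$. Take such an interval for the smallest irregular $n$, then for the smallest irregular $n$ not yet covered, and so on. These intervals are disjoint, lie in $[N,4N]$, and cover all irregular integers of $[N,2N]$. Their total length is $O(N/\log\log N)$.
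\end{proof}

\subsection{Inserting holes}

\begin{proof}[Proof of Theorem~\ref{t:holes}]
Let $\A\subseteq\LOT_n$ consist of the order types without a $k$-hole, and let $m=\lceil n/\log^{k+1}n\rceil$. For each $\omega\in\A$ we make the following choices once and for all.

Take a generic realization and $3\binom n4\ge n^4/10$ candidates. Draw the rays from point~$1$ through the other points, and one generic line through point~$1$. They cut the plane into $n+1$ open convex wedges. In each wedge, sort the candidates by angle and cut them into groups of $w=\lfloor n^3/100\rfloor$ consecutive ones, discarding the remainder. We obtain at least $n$ groups. By the Erd\H{o}s--Szekeres theorem and double counting, each group has at least $c_kn^{3k}$ subsets of $k$ points in convex position, for some $c_k>0$.

\medskip

An \emph{insertion} consists of an order type $\omega\in\A$, a set of $m$ of its groups, a $k$-subset in convex position in each of them, and an injective labeling of these $km$ new points by labels from $\{2,\ldots,n+km\}$. The old points receive the remaining labels in increasing order, so point~$1$ keeps its label. The number of insertions is at least
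\[
|\A|\,(n/m)^m\,(c_kn^{3k})^m\,n^{km}.
\]
An insertion produces some $\omega'\in\LOT_{n+km}$ and a set $S$ of new labels, and it is determined by the pair $(\omega',S)$. The set $S$ is a union of $m$ disjoint $k$-holes of $\omega'$, each of which is an interval in the cyclic order of the other points around point~$1$. Both the holes and this cyclic order are determined by $\omega'$.

Fix $\omega'$, and let $S_0$ and $S$ be two sets that arise with it. Each of the $m$ intervals of $S$ meets $S_0$, since otherwise it would remain a $k$-hole after the removal of $S_0$. At most $(2k-1)m$ intervals of length $k$ meet $S_0$. So at most $4^{km}$ sets $S$ arise with $\omega'$, and the number of insertions is at most $4^{km}t_{n+km}$.

Since $n$ is regular and $km\le n$, comparing the two bounds gives
\[
\frac{|\A|}{t_n}\le\left(\frac{4^k\,m\log^kn}{c_k\,n}\right)^{m}=O\!\left(\frac1{\log n}\right)^{m},
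\]
which proves the theorem.
\end{proof}

\section{Arbitrary patterns}\label{s:all}

To prove Theorem~\ref{t:all} we show that small coordinates provide four large clusters of points in projectively general position. Then we show that typical order types also have a cluster wherever two lines joining clusters meet. Repeating this a bounded number of times produces any pattern.

\subsection{Rich order types}

Fix $\tau$. We view $\RR^2$ as a subset of the projective plane $\RP$, fix a metric on $\RP$, and write $B(z,\eps)$ for its open balls.

Take three closed discs in $\RR^2$ such that no line meets all of them. In the interior of each disc, place a realization of $\tau$ and a realization of its mirror image, with rational coordinates. Let $\Gamma$ be the union of these six sets.

Let $z_1,\ldots,z_4$ be the points $(1{:}0{:}0)$, $(0{:}1{:}0)$, $(0{:}0{:}1)$ and $(1{:}1{:}1)$. By the von Staudt constructions \cite[Chapter~5]{RG}, every rational point is obtained from them by finitely many joins and intersections. So they extend to a sequence $z_1,\ldots,z_J$ of distinct points that includes $\Gamma$, in which every $z_j$ with $j\ge5$ is the intersection of two distinct lines $z_az_b$ and $z_{a'}z_{b'}$ with $a,b,a',b'<j$. We call these four points the \emph{parents} of $z_j$. They are distinct, because $z_j$ is none of them.

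We choose radii $\eps_J>\eps_{J-1}>\cdots>\eps_4>0$ in this order, as follows.
\begin{itemize}
\item The balls $B(z_i,\eps_J)$ are disjoint. Moving each point of $\Gamma$ within its ball keeps each of the six sets in its disc and preserves its order type.
\item For $j\ge5$, if each parent of $z_j$ is moved by less than $\eps_{j-1}$, then the two lines remain distinct and meet in $B(z_j,\eps_j)$.
\end{itemize}
All of this depends only on $\tau$. Finally, set
\[
c=12^{3-J},\qquad \Lambda_4=n^{4c},\qquad \Lambda_j=\Lambda_{j-1}^{12},\qquad m_j=\lceil n/\Lambda_j\rceil ,
\]
so that $\Lambda_J=n^{1/3}$ and $m_j\ge n^{2/3}$ for $4\le j\le J$.

An order type of size $n$ is \emph{$j$-rich} if there are a realization $P$ and a projective transformation $g$ such that each ball $B(z_i,\eps_j)$ with $i\le j$ contains at least $m_j$ points of $g(P)$. The balls are open, so $P$ can be taken generic.

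\begin{lemma}\label{l:last}
Every $J$-rich order type contains $\tau$.
\end{lemma}

\begin{proof}
The image under $g$ of the line at infinity misses one of the three discs. On that disc, $g^{-1}$ is a projective map whose denominator has constant sign. So it preserves all orientations or reverses all of them. The disc contains subsets of $g(P)$ realizing both $\tau$ and its mirror image, and one of them is mapped to a subset of $P$ realizing $\tau$.
\end{proof}

\subsection{Small coordinates give four clusters}

\begin{lemma}\label{l:first}
For large $n$, every order type of size $n$ that has a realization $P$ with integer coordinates of absolute value at most $2^{n^c}$ is $4$-rich.
\end{lemma}

\begin{proof}
Write $[p,q,r]$ for the orientation determinant. Given distinct $q_1,q_2,q_3\in P$, associate with every other point $p\in P$ the vector
\[
d(p)=\bigl([p,q_2,q_3],\,[q_1,p,q_3],\,[q_1,q_2,p]\bigr).
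\]
Its entries are nonzero integers of absolute value $2^{O(n^c)}$. Fix a small $\eta>0$. Put $p$ and $p'$ in the same \emph{class} if, for each $i$, the numbers $d_i(p)$ and $d_i(p')$ have the same sign and the same value of $\lfloor\log_{1+\eta}|\cdot|\rfloor$. There are $O(n^{3c})$ classes.

The projective transformation that sends $(q_1,q_2,q_3,p)$ to $(z_1,z_2,z_3,z_4)$ sends $p'$ to
\[
\left(\frac{d_1(p')}{d_1(p)}:\frac{d_2(p')}{d_2(p)}:\frac{d_3(p')}{d_3(p)}\right).
\]
If $p'$ is in the class of $p$, these three ratios lie between $(1+\eta)^{-1}$ and $1+\eta$. Every permutation of $z_1,\ldots,z_4$ is induced by a fixed projective transformation. So we can choose $\eta$, depending only on $\eps_4$, such that the following holds. If a projective transformation sends four points $(p_1,\ldots,p_4)$ of $P$ to $(z_1,\ldots,z_4)$, then for each $i$ it sends the class of $p_i$, taken with respect to the other three points, into $B(z_i,\eps_4)$.

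The number of quadruples for which one of these four classes has fewer than $m_4$ points is at most $4n^3\cdot O(n^{3c})\cdot m_4=O(n^{4-c})$. Hence some quadruple of distinct points has four classes of size at least $m_4$, and it witnesses that the order type is $4$-rich.
\end{proof}

\subsection{Adding one cluster}

\begin{lemma}\label{l:next}
Let $5\le j\le J$, and let $\A_j\subseteq\LOT_n$ consist of the order types that are $(j-1)$-rich but not $j$-rich. For large regular $n$, we have $|\A_j|\le 4^{-m_j}\,t_n$.
\end{lemma}

\begin{proof}
For each $\omega\in\A_j$ fix a generic realization $P$ and a transformation $g$ witnessing that $\omega$ is $(j-1)$-rich. Choose one point of $P$ in the cluster of each parent of $z_j$. The two lines spanned by these points meet in $g^{-1}(B(z_j,\eps_j))$. Since $P$ is generic, different choices give different vertices of the arrangement. So we can fix $m_{j-1}^4$ candidates in the open set $g^{-1}(B(z_j,\eps_j))$.

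Let $s=2m_j$. An \emph{insertion} consists of an order type $\omega\in\A_j$, a set $S\subseteq[n+s]$ of $s$ labels, and an injective map from $S$ to the candidates of $\omega$. The old points receive the remaining labels in increasing order. For large $n$, the number of insertions is at least
\begin{equation}\label{eq:ins}
|\A_j|\,\Bigl(\frac ns\Bigr)^{s}\Bigl(\frac{n^4}{2\Lambda_{j-1}^4}\Bigr)^{s}.
\end{equation}
An insertion produces some $\omega'\in\LOT_{n+s}$, and it is determined by $(\omega',S)$.

\medskip

Fix $\omega'$ and one insertion that produces it. Let $S_0$ be its set of new labels, $g$ its transformation, and $P'$ the resulting realization of $\omega'$. Let $S$ be the set of new labels of any other insertion that produces $\omega'$.

Removing from $P'$ the points with labels in $S$ leaves a realization of a member of $\A_j$, which is not $j$-rich. After applying $g$, each ball $B(z_i,\eps_j)$ with $i<j$ still contains at least $m_{j-1}-s\ge m_j$ of the remaining points. Hence $B(z_j,\eps_j)$ contains fewer than $m_j$ of them. All points with labels in $S_0$ are mapped into that ball, so
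\[
|S\setminus S_0|=|S_0\setminus S|<s/2 .
\]
The number of possible sets $S$ is therefore at most
\[
2^s\sum_{i\le s/2}\binom ni\le 2^s\,(2en/s)^{s/2}.
\]

The number of insertions is thus at most $2^s(2en/s)^{s/2}\,t_{n+s}$. Comparing this with \eqref{eq:ins} and using \eqref{eq:regular}, we get
\[
\frac{|\A_j|}{t_n}\le\Bigl(4\Lambda_{j-1}^4\,\log n\,\sqrt{2es/n}\Bigr)^{s}.
\]
Since $s/n\le4\Lambda_{j-1}^{-12}$, the expression in parentheses is $O(\Lambda_{j-1}^{-2}\log n)$. This is at most $1/2$ for large~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Consider an order type that avoids $\tau$ and has a realization with integer coordinates of absolute value at most $2^{n^c}$. It is $4$-rich by Lemma~\ref{l:first}, and it is not $J$-rich by Lemma~\ref{l:last}. So it belongs to $\A_j$ for some $5\le j\le J$. By Lemma~\ref{l:next}, the proportion of such labeled order types is at most $J\cdot4^{-n^{2/3}}$, which is less than $2^{-\sqrt n}/n$ for large $n$.
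\end{proof}

\section{Outlook: four clusters suffice}\label{s:outlook}

The size of the coordinates was used only in Lemma~\ref{l:first}. Lemmas~\ref{l:last} and~\ref{l:next} show, with no such hypothesis, that for regular $n$ a vanishing proportion of all order types are $4$-rich and avoid $\tau$. Along the regular integers, a positive answer to the question of Goaoc and Welzl would therefore follow from a positive answer to the next question, in which no pattern appears.

\begin{question}
Fix $\eps>0$. Do almost all order types of size $n$ have a realization that, after a projective transformation, has at least $n^{1-\eps}$ points within distance $\eps$ of each of $(1{:}0{:}0)$, $(0{:}1{:}0)$, $(0{:}0{:}1)$ and $(1{:}1{:}1)$?
\end{question}

\end{document}
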